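# On the onset temperature of interplane pairing in antiferromagnetically correlated bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the strong-coupling gap equation for two nearly antiferromagnetic planes coupled by an exchange $\lambda$, keeping all orders in $\lambda$, the thermal fluctuations and the momentum dependence of the gap. Let $2g\propto\lambda$ be the splitting of the even and odd spin fluctuation frequencies. We prove that, whatever the correlation length, interplane pairing can set in only at $T^*\le\tau_1g$, with a best possible constant $0.070<\tau_1<0.080$. For a self-consistent correlation length $T^*/g$ tends, as $\lambda\to0$, to a number between $0.035$ and $\tau_1$ which depends only on the angle between the Fermi velocities at the hot spots. For a correlation length $\propto T^{-1/2}$ we find a threshold below which there is no pairing in the paramagnet, and a logarithmic enhancement far above it.

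---

Ioffe, Larkin, Millis and Altshuler [1] argued that in-plane antiferromagnetic fluctuations raise the temperature of interplane singlet pairing [2] from an exponentially small value to $T^*\sim\lambda$. Their kernel is of first order in $\lambda$, their inverse correlation length is assumed to obey $\kappa^2=MT$, and their result contains an eigenvalue which is presumed to be of order unity. Ubbens and Lee [3] summed the RPA series in $\lambda$ and solved a static mean-field gap equation numerically. Altshuler, Ioffe and Millis [4] gave scaling estimates, again perturbative in $\lambda$, for other types of magnetic correlation. Rigorous bounds on Eliashberg transition temperatures have been obtained recently [5–7], but they concern momentum-independent equations in which a single interaction gives both the self-energy and the pairing. The bilayer problem has neither property.

In this paper we remove the expansion in $\lambda$ and the assumption about $\kappa$, and we control the eigenvalue. We obtain an optimal ceiling on $T^*$, Eq. (14), and a linear law with a universal coefficient, Eq. (17). We also find when the estimate of Ref. [1] holds for $\kappa^2=MT$, Eqs. (19) and (21). All of these are exact statements about the one-loop equations (3) below.

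We consider the same physical situation as Ref. [1]. The ordering vector $\mathbf Q$ is a chord of the Fermi surface joining two equivalent hot spots, and there is no coherent hopping between the planes. The fermions may form either a Fermi liquid or a spin liquid.

The susceptibility of one plane is $\chi=\chi_0/[r+\Gamma(\mathbf k-\mathbf Q)^2+|\Omega|]$, where $r=\Gamma\kappa^2$ is the spin fluctuation frequency. Summing the interplane exchange in RPA gives even and odd modes with $\chi_\pm^{-1}=\chi^{-1}\pm\lambda$, that is,

$$\chi_\pm=\frac{\chi_0}{r_\pm+\Gamma(\mathbf k-\mathbf Q)^2+|\Omega|},\qquad r_\pm=r\pm g,\qquad g=\lambda\chi_0 .\tag{1}$$

We allow $r$ to be any function of $T$ and $\lambda$, and require only that the state be paramagnetic, $r_->0$.

Let $x$ and $y$ be the momenta along the Fermi surface measured from the two hot spots and multiplied by $\sqrt\Gamma$. Then $\Gamma(\mathbf k-\mathbf Q)^2=x^2+y^2+2uxy$, where $|u|<1$ is the magnitude of the cosine of the angle between the two Fermi velocities. The in-plane and interplane interactions are

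$$U,\,V=\frac12\left[\frac1{r_-+x^2+y^2+2uxy+|\Omega|}\pm\frac1{r_++x^2+y^2+2uxy+|\Omega|}\right].\tag{2}$$

To first order in $\lambda$, $V\propto\lambda\chi^2$ is the interaction of Ref. [1].

The physics may be read off from Eq. (2). The odd mode contributes equally to the self-energy and to the pairing, so its static fluctuations act much like nonmagnetic impurities [8]. The even mode adds to the self-energy and subtracts from the pairing, so it breaks pairs. Pairing therefore requires the even mode to be frozen out, which means $T\lesssim g$.

After integration over the momentum normal to the Fermi surface, the self-energy and the linearized singlet gap equation are

$$\begin{aligned}\Sigma_n(x)&=cT\sum_m\operatorname{sgn}\omega_m\int dy\,U(\omega_n-\omega_m;x,y),\\ \Phi_n(x)&=cT\sum_m\int dy\,V(\omega_n-\omega_m;x,y)\,\frac{\Phi_m(y)}{z_m+|\Sigma_m(y)|}.\end{aligned}\tag{3}$$

Here $\omega_n=(2n+1)\pi T$, the first sum is cut off symmetrically, and $z_n=|\omega_n|$ in a Fermi liquid. The coupling $c>0$ is the same in both lines because each spin sum gives a factor of 3. The kernel is positive and symmetric between the hot spots, so one function $\Phi$ suffices. We call the normal state unstable if the top of the spectrum of the kernel exceeds unity, and we define $T^*$ as the supremum of such temperatures.

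We introduce

$$t=2\pi T,\qquad a=r_-/t,\qquad p=2g/t,\qquad s=\sqrt{1-u^2},\qquad (x,y)=\sqrt t\,(X,Y)/s,$$

and define

$$\begin{gathered}q=\frac{X^2+Y^2+2uXY}{s^2},\qquad D_A=\frac1{\pi s(A+q)},\qquad \mathcal V_l=D_{a+|l|}-D_{a+p+|l|},\\ v_l(b)=\frac1{\sqrt{b+|l|}}-\frac1{\sqrt{b+p+|l|}},\qquad S_n(b)=\sum_{|l|\le n}\left[\frac1{\sqrt{b+|l|}}+\frac1{\sqrt{b+p+|l|}}\right].\end{gathered}\tag{4}$$

The last formula is for $n\ge0$, and $S_{-n-1}=S_n$. Since $\int dY\,D_A=(A+X^2)^{-1/2}$, we have $\int dY\,\mathcal V_l=v_l(a+X^2)$ and $|\Sigma_n|=(c\sqrt t/4)\,S_n(a+X^2)$.

Put $\phi=\Phi/(z+|\Sigma|)$ and $\zeta_n=4z_n/(c\sqrt t)$. The normal state is unstable exactly when $\sum_n\zeta_n\int\phi_n^2+E_{a,p}[\phi]<0$ for some $\phi$, where

$$E_{a,p}[\phi]=\sum_n\int dX\,S_n(a+X^2)\phi_n^2-\sum_{n,m}\iint dX\,dY\,\mathcal V_{n-m}\,\phi_n(X)\phi_m(Y).\tag{5}$$

The $\zeta$ term is positive, so it may be dropped in proving stability. It vanishes as $T\to0$ for a square-integrable $\phi$ with finitely many frequency components. Thus at weak interplane coupling $c$ drops out of the problem.

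The singular static terms in Eq. (5) combine if we set $G_n=S_n-v_0$:

$$\begin{gathered}E_{a,p}=\sum_n\int G_n(a+X^2)\phi_n^2+H_a-B_a,\\ H_a=\frac12\sum_n\iint\mathcal V_0\,[\phi_n(X)-\phi_n(Y)]^2,\qquad B_a=\sum_{n\ne m}\iint\mathcal V_{n-m}\,\phi_n(X)\phi_m(Y).\end{gathered}\tag{6}$$

This form also makes sense at $a=0$. Replacing $\phi$ by its root mean square over the reflections $X\to-X$ and $n\to-n-1$ does not raise $E$, by the Cauchy–Schwarz inequality. We therefore take $\phi$ nonnegative and even under both reflections. For such $\phi\neq0$, $E_{a,p}$ decreases strictly with $p$, because $S_n$ decreases and $\mathcal V_l$ increases.

We first determine the dependence on the angle. We write

$$\mathcal V_l=\int_0^\infty\frac{d\sigma}{\sigma}\,e^{-\sigma a}(1-e^{-\sigma p})\,e^{-\sigma|l|}\,P_\sigma(X,Y),\qquad P_\sigma=\frac{\sigma}{\pi s}\,e^{-\sigma q}.\tag{7}$$

Here $P_\sigma$ is a bivariate normal density with correlation coefficient $-u$. Its marginals, $\sqrt{\sigma/\pi}\,e^{-\sigma X^2}$, do not depend on $u$. Let $\phi_n^{(k)}$ be the coefficients of $\phi_n$ in the Hermite polynomials orthonormal for this marginal. Mehler's formula states that $\iint P_\sigma\phi_n\phi_m=\sum_k(-u)^k\phi_n^{(k)}\phi_m^{(k)}$. Only even $k$ occur, so the last term of Eq. (5) is

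$$\int_0^\infty\frac{d\sigma}{\sigma}\,e^{-\sigma a}(1-e^{-\sigma p})\sum_{k\ \rm even}|u|^k\sum_{n,m}e^{-\sigma|n-m|}\phi_n^{(k)}\phi_m^{(k)}.\tag{8}$$

The matrix $e^{-\sigma|n-m|}$ is positive definite, so every coefficient of $|u|^k$ is nonnegative. Hence $E_{a,p}[\phi]$ is nonincreasing in $|u|$. Setting $|u|=1$ and using Parseval's identity gives

$$E_{a,p}[\phi]\ge\int dX\,e_{a+X^2,\,p}[\phi(X)],\qquad e_{b,p}[\psi]=\sum_nG_n(b)\psi_n^2-\sum_{n\ne m}v_{n-m}(b)\psi_n\psi_m.\tag{9}$$

The momentum-independent form $e$ is of the type used in the hot-spot approximation [9]. Equation (9) turns that approximation into a bound.

We next show that $e_{b,p}$ is least stable at $b=0$. This is not true term by term, since lowering $b$ also strengthens the pair-breaking mode. Suppose that $e_{b,p}<0$ for some finitely supported vector and some $b>0$. On a large finite window of frequencies, symmetric about $n=-\frac12$, the positive matrix $S_n^{-1}v_{n-m}$ then has a Perron eigenvalue above unity. Its Perron vector $\psi$ has $e_{b,p}[\psi]<0$.

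Call a nonnegative sequence *ordered* if it is symmetric about $-\frac12$ and nonincreasing for $n\ge0$. Such a sequence is a positive combination of indicators of intervals $-j\le n<j$. Convolution of such an indicator with $v$ gives a sequence whose decrement from $n$ to $n+1$ is $v_{n-j+1}-v_{n+j+1}\ge0$. Division by the increasing sequence $S_n$ also preserves order. Iterating from a constant vector, we conclude that $\psi$ is ordered.

For $l\ge0$ let $C_l=\sum_n\psi_n\psi_{n+l}$ and $N_l=2\sum_{n\ge l}\psi_n^2$. The decomposition into indicators shows that $C_l$ is nonincreasing. Also $C_l\ge N_l$, because $\psi_n\ge\psi_{n+l}$ for $n\ge0$, and $C_0=N_0$. The ordering of the Perron vector and this last inequality are ideas from the phonon problem [7,10].

Put $W_l^-=C_l-N_l$, $W_0^+=C_0$, and $W_l^+=C_l+N_l$ for $l\ge1$. Collecting terms by frequency transfer gives

$$e_{b,p}[\psi]=\frac2{\sqrt\pi}\int_0^\infty\frac{d\sigma}{\sqrt\sigma}\,e^{-\sigma b}L(\sigma),\qquad L(\sigma)=\sum_{l\ge0}\left[W_l^+e^{-\sigma(p+l)}-W_l^-e^{-\sigma l}\right].\tag{10}$$

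The function $L(\sigma)(1-e^{-\sigma})/\sigma$ is the Laplace transform of

$$F(\xi)=W^+_{\lfloor\xi-p\rfloor}\,\mathbf 1_{\xi\ge p}-W^-_{\lfloor\xi\rfloor}.$$

Clearly $F\le0$ for $\xi<p$. For $\xi\ge p$ we have $F\ge0$, because $W_j^+\ge C_j\ge C_l\ge W_l^-$ whenever $j\le l$.

We now use the classical fact that Laplace transforms do not create sign changes [11]. The function $\int e^{-\sigma(\xi-p)}F\,d\xi$ is nonincreasing in $\sigma$. Hence $L\ge0$ below some $\sigma_0\ge0$ and $L\le0$ above it, and $\sigma_0$ is finite because $e_{b,p}<0$. By Eq. (10), $e^{\sigma_0b}e_{b,p}[\psi]$ is then nondecreasing in $b$. It follows that $e_{0,p}[\psi]<0$.

Define the pure number

$$p_1=\inf\{p:\ e_{0,p}[\psi]<0\ \text{for some finitely supported }\psi\}.\tag{11}$$

By Eq. (9) and the result just proved, the normal state is stable for $p<p_1$, whatever the values of $a$, $u$ and $c$.

To bound $p_1$ from below we take $p=4$ and $b=0$. The inequality $2\psi_n\psi_m\le\psi_n^2h_m/h_n+\psi_m^2h_n/h_m$ shows that $e_{0,4}\ge0$ if a positive sequence $h$ satisfies

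$$\sum_{m\ne n}v_{n-m}h_m\le G_nh_n\quad\text{for all }n.\tag{12}$$

We choose the ordered sequence with $h_n=1,\ 0.295,\ 0.145,\ 0.089,\ 0.044,\ 0.0156$ on the blocks $n=0$, $1$, $2$, $3$–$4$, $5$–$9$ and $n\ge10$.

Adding $v_1h_n$ to the left side of Eq. (12) makes it the convolution of $h$ with an even nonincreasing kernel. The left side is therefore nonincreasing within each block, while the right side increases. Only the first member of each block needs checking. The sums telescope, $\sum_{l\ge k}v_l=\sum_{j=k}^{k+3}j^{-1/2}$, and the six checks appear in Table I. Thus $p_1\ge4$.

**Table I.** The six middle columns give the sum of $v_{n-m}+v_{n+m+1}$ over $m$ in a block, with $v_0$ omitted. The last two are the two sides of Eq. (12). Rounding errors are below $10^{-4}$.

| $n$ | 0 | 1 | 2 | 3–4 | 5–9 | $\ge10$ | left | right |
|---|---|---|---|---|---|---|---|---|
| 0 | .55279 | .85165 | .49825 | .60617 | .74149 | 2.31857 | .9990 | 1 |
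| 1 | .85165 | .19939 | .69924 | .70415 | .78325 | 2.33124 | 1.1454 | 1.1489 |
| 2 | .49825 | .69924 | .11388 | 1.02012 | .88000 | 2.35743 | .8873 | .8881 |
| 3 | .34584 | .41274 | .64481 | .69411 | 1.07235 | 2.39907 | .7075 | .7152 |
| 5 | .20590 | .22290 | .26426 | .95660 | 1.37463 | 2.54463 | .4953 | .4974 |
| 10 | .09228 | .09466 | .09968 | .22881 | 1.42498 | 3.62851 | .2743 | .2774 |

For an upper bound we use

$$\tfrac12e_{0,p}[\psi]=\sum_{n\ge0}G_n\psi_n^2-\sum_{l\ge1}C_lv_l\tag{13}$$

with $(\psi_0,\dots,\psi_4)=(1,\,0.29,\,0.14,\,0.08,\,0.05)$ and zero beyond. At $p=9/2$, Table II gives $1.454-1.459<0$, so $p_1<9/2$. Since $T=g/(\pi p)$, we have shown that for every correlation length, angle and coupling strength

$$T^*\le\tau_1g,\qquad\tau_1=\frac1{\pi p_1},\qquad\frac2{9\pi}<\tau_1\le\frac1{4\pi}.\tag{14}$$

**Table II.** Input for the two trial functions. The tilded quantities are defined in Eq. (15) and are evaluated at $a=0$, $s=1$, $\eta=0.2$, $p=9$ from tables of $K_0$ and $E_1$ [12].

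| $l$ | $C_l$ | $G_l$ ($p=9/2$) | $v_l$ ($p=9/2$) | $\tilde G_l$ | $\tilde v_l$ |
|---|---|---|---|---|---|
| 0 | | .9428 | | 1.9675 | |
| 1 | 1.6916 | 3.7956 | .5736 | 7.9321 | 1.1320 |
| 2 | .9204 | 5.9943 | .3149 | 12.8688 | .7122 |
| 3 | .5531 | 7.8793 | .2122 | 17.2503 | .5144 |
| 4 | .3412 | 9.5653 | .1570 | 21.2585 | .3971 |
| 5 | .1660 | | .1228 | | .3192 |
| 6 | .0514 | | .0996 | | .2639 |
| 7 | .0204 | | .0831 | | .2227 |
| 8 | .0080 | | .0707 | | .1910 |
| 9 | .0025 | | .0612 | | .1660 |

We turn to the existence of the instability, using $\phi_n=\psi_ne^{-\eta X^2}$. With the representation (7) the momentum integrals are Gaussian. They give

$$\iint D_A\,e^{-\eta(X^2+Y^2)}=I_s(\eta A),\qquad\int\frac{e^{-2\eta X^2}dX}{\sqrt{A+X^2}}=I_0(\eta A),\qquad I_s(x)=\int_0^\infty\frac{e^{-x\sigma}\,d\sigma}{\sqrt{\sigma^2+2\sigma+s^2}}.$$

In particular $I_0=e^xK_0(x)\le\sqrt{\pi/2x}$ and $I_1=e^xE_1(x)$. Also $0\le I_0-I_s\le\ln(1+s)$, and the upper value is reached as $x\to0$. Then $E_{a,p}/2$ is given by the right side of Eq. (13), with $G_n$ and $v_l$ replaced by

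$$\begin{aligned}\tilde G_n&=[I_0-I_s](\eta a)+[I_0+I_s](\eta a+\eta p)+2\sum_{l=1}^n\left[I_0(\eta a+\eta l)+I_0(\eta a+\eta p+\eta l)\right],\\ \tilde v_l&=I_s(\eta a+\eta l)-I_s(\eta a+\eta p+\eta l).\end{aligned}\tag{15}$$

First keep only $\psi_0=\psi_{-1}=1$, exploiting the special role of the frequencies $\pm\pi T$ [13]. This gives $E/2\le\ln2+3I_0(\eta p)-I_1(\eta a+\eta)$. If $a\le a_0$, choose $\eta=0.1/(1+a_0)$ and $p=90(1+a_0)$. Then $E/2<1.95-2.01<0$. Therefore any law with $0<r_-\le\nu T$, for a constant $\nu$, gives

$$\frac g{90\pi+45\nu}\le T^*\le\frac g{4\pi}\qquad\text{for small }\lambda.\tag{16}$$

When the odd mode is nearly critical we can identify the coefficient. Let $p(u)$ be the infimum of those $p$ for which $E_{0,p}[\phi]<0$ for some $\phi$ with finite norm $\|\phi\|^2=\sum_n\int G_n(X^2)\phi_n^2$. Let $\tau(u)=1/[\pi p(u)]$.

By Eqs. (8) and (9), $p(u)$ is nonincreasing in $|u|$ and $p(u)\ge p_1$. At $u=0$ and $p=9$, the vector $\psi$ used above and Table II give $E/2=3.050-3.063<0$, so $p(u)<9$ for all $u$. Finally let $s\to0$ and then $\eta\to\infty$ in Eq. (15) at $a=0$. Since $\sqrt{2\eta/\pi}\,I_0(\eta A)\to A^{-1/2}$, we recover $e_{0,p}$. Hence $p(u)\to p_1$ as $|u|\to1$.

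We must still check that the singular limit $a\to0$ is continuous. Suppose first that $p>p(u)$, and take $\phi$ with $E_{0,p}[\phi]<0$. Truncate it to finitely many frequencies and to $|X|<R$. This raises $H_0$ by at most $\sum_n\int_{|X|<R}\phi_n^2\int_{|Y|>R}\mathcal V_0$, which tends to zero as $R\to\infty$ because $\int_{|Y|>1}\mathcal V_0\,dY=O[(1+X^2)^{-3/2}]$. The other terms are continuous in $\|\phi\|$ (for $B_0$ see below). For the truncated function $E_{a,p}\to E_{0,p}$ by monotone convergence, and the $\zeta$ term vanishes as $T\to0$. The state is therefore unstable for small $a$ and $T$.

For the converse we need the form $B_0$ to be compact in the norm $\|\phi\|$. From Eq. (4),

$$\sum_{l\ne0}v_l(b)\le\frac{4p}{\sqrt{b+p}},\qquad G_n(b)\ge\frac{2n+2}{\sqrt{b+p+n}}\quad(n\ge0).$$

The ratio of the first quantity to the second is at most $2p\sqrt{1+n/p}/(n+1)$, uniformly in $b$. By the Cauchy–Schwarz inequality $B_0$ is bounded, and the part of it involving high frequencies has arbitrarily small norm. Each remaining block has a kernel $\mathcal V_{n-m}/\sqrt{G_nG_m}=O[(1+X^2+Y^2)^{-3/2}]$, which is square integrable. So $B_0$ is compact.

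Now fix $p<p(u)$, and suppose that $E_{a_k,p}[\phi^k]<0$ with $a_k\to0$, $\phi^k\ge0$ and $\|\phi^k\|=1$. We have $B_a\le B_0$, and $G_n(a+X^2)/G_n(X^2)\to1$ uniformly. Hence

$$1+H_{a_k}[\phi^k]\le B_0[\phi^k]+o(1).$$

Pass to a weakly convergent subsequence with limit $\phi$. Compactness gives $B_0[\phi^k]\to B_0[\phi]\ge1$, so $\phi\ne0$. Each $H_a$ is weakly lower semicontinuous and increases as $a$ decreases, so $H_0[\phi]\le\liminf H_{a_k}[\phi^k]$. Thus $E_{0,p}[\phi]\le0$. A slightly larger $p$, still below $p(u)$, makes $E$ negative, which is a contradiction. For small $a$ the state is therefore stable at this $p$, and so at all smaller $p$.

Combining the two directions with Eq. (14), we obtain our main result. If $r_-/T\to0$ as $\lambda\to0$, uniformly for $T/g$ in compact subsets of $(0,\infty)$, then

$$\lim_{\lambda\to0}\frac{T^*}{g}=\tau(u),\qquad\frac1{9\pi}<\tau(0)\le\tau(u)\le\tau_1=\lim_{|u|\to1}\tau(u).\tag{17}$$

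The function $\tau(u)$ is nondecreasing in $|u|$. The last equality shows that the constant in Eq. (14) cannot be lowered.

The hypothesis of Eq. (17) is met by the standard self-consistent theory of a plane at its $T=0$ critical point [14]. There an in-plane mode coupling $y_1>0$ makes $r$ proportional to the change in $T\sum_\Omega\int d^2k\,(\chi_++\chi_-)$ from its value at $r=g=T=0$. The momentum integral is logarithmic. Summing over frequencies up to a cutoff $\omega_c\gg r_+,T$ with Stirling's formula gives

$$a+\frac p2=y_1\left[f(a)+f(a+p)\right],\qquad f(a)=2\ln(a!)-\ln(2\pi a)-2a\ln\frac{\omega_c}t.\tag{18}$$

Below the cutoff $f$ is decreasing. It diverges to $+\infty$ as $a\to0$, and at fixed $a>0$ it tends to $-\infty$ as $t\to0$. Equation (18) therefore has one positive root, and this root tends to zero uniformly for $p$ in compact sets. The limit (17) follows, and it depends on none of $c$, $y_1$ and $\omega_c$.

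We now return to the law assumed in Ref. [1], $r=\mu T$ with $\mu=\Gamma M$. The odd mode then becomes unstable at $T_N=g/\mu$, and the paramagnet lies on the line $p+2a=\mu/\pi$ with $a>0$. If $\mu\tau_1\le1$, Eq. (14) excludes pairing everywhere on this line. If $\mu\tau(u)>1$, its points with small $a$ have $p>p(u)$ and are unstable. In particular,

$$\begin{aligned}&\mu\le4\pi:&&\text{no pairing at any }T>T_N,\ \text{for any }\lambda;\\ &\mu\ge9\pi:&&g/\mu<T^*\le g/4\pi\quad\text{for small }\lambda.\end{aligned}\tag{19}$$

For large $\mu$ the onset lies at $a\gg1$ and can be found asymptotically. Fix a small $\epsilon$ and let $p\le\epsilon a$. Split the kernel $K=S^{-1/2}\mathcal VS^{-1/2}$ into a low block, $|2n+1|\le\epsilon a$, and a high block. By Eq. (8), $K$ is positive semidefinite on even functions, so

$$\|K_{\rm low}\|\le\|K\|\le\|K_{\rm low}\|+\|K_{\rm high}\|.$$

In the high block $S_n(b)\ge\epsilon a/\sqrt{2b}$, while $\sum_lv_l(b)\le3p/\sqrt b$. The Cauchy–Schwarz inequality then gives $\|K_{\rm high}\|\le5p/(\epsilon a)$.

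In the low block $\mathcal V_l=p/[\pi s(a+q)^2]$ and $S_n=2|2n+1|/\sqrt{a+X^2}$, up to uniform factors $1+O(\epsilon)$. The kernel factorizes, and the frequency sum is $\sum|2n+1|^{-1}=\ln a+O(1)$. Rescaling $X$ by $\sqrt a$, and letting $a\to\infty$ with $p/a\to0$ before $\epsilon\to0$, we find

$$\|K\|=w(u)\,\frac p{2a}\,\ln a\;[1+o(1)],\qquad w(u)=\left\|\frac{(1+X^2)^{1/4}(1+Y^2)^{1/4}}{\pi s\,(1+q)^2}\right\|.\tag{20}$$

The identity $\int dY/[\pi s(1+q)^2]=\frac12(1+X^2)^{-3/2}$ and the Cauchy–Schwarz inequality give $w\le\frac12$. The Gaussian trial function gives $w\ge[1-\eta I_1(\eta)]/I_0(\eta)$, which at $\eta=0.6$ equals $0.503/1.417>0.35$. Since $p/2a=g/r_-$, taking $\lambda\to0$ and then $\mu\to\infty$ gives

$$T^*=w(u)\,\frac g\mu\,\ln\mu\;[1+o(1)],\qquad0.35<w(u)\le\tfrac12.\tag{21}$$

The parameter of the expansion in $\lambda$ is $\lambda\chi(\mathbf Q,0)=g/r$, and at the onset (21) it equals $1/(w\ln\mu)$. The first-order treatment of Ref. [1] is thus justified only for $\ln\mu\gg1$, and there its undetermined eigenvalue grows logarithmically. In the self-consistent case $g/r\to1$ at the onset, and all orders in $\lambda$ are needed.

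The spin liquid requires no new argument. As in Ref. [1], the gauge field is represented by adding $\beta|\omega_n|^{2/3}$ to $z_n$. The upper bounds used only $z_n\ge0$, and the lower bounds used only $z_n/\sqrt T\to0$ at fixed $n$. Equations (14), (16), (17), (19) and (21) therefore hold with the same constants.

These results restrict the application to experiment. Because $r>g$, Eq. (14) implies $r>4\pi T^*$ at the onset, a condition independent of how $\lambda$ and $\chi$ are normalized. An onset at $150$ K, as in YBa$_2$Cu$_3$O$_{6.6}$, would need an in-plane spin fluctuation frequency above $1880$ K. This exceeds the in-plane exchange $J\approx1500$ K, so it is incompatible with a nearly critical plane. With the estimates of Ref. [1], $\lambda\approx200$ K and $\chi_0\sim\Gamma/J\sim1$, the ceiling is of order $16$ K. The chord mechanism thus gives a linear law, but with too small a coefficient to explain that spin gap. Reference [4] had disfavored the chord case on different, NMR, grounds.

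Our conclusions have three limitations. First, they concern the linear instability of Eqs. (3). Those equations omit vertex corrections and assume spin fluctuations slow enough for the normal momentum to be integrated out, an assumption which becomes more demanding as $r_-\to0$. Second, we have not excluded a first-order transition. Third, $V<U$ pointwise, so within Eqs. (3) the sign-changing in-plane channel has the larger eigenvalue. Interplane pairing comes first only if that channel is suppressed, as gauge fluctuations have been argued to do in a spin liquid [3].

---

[1] L. B. Ioffe, A. I. Larkin, A. J. Millis and B. L. Altshuler, arXiv:cond-mat/9312056.

[2] B. L. Altshuler and L. B. Ioffe, Solid State Commun. **82**, 253 (1992).

[3] M. U. Ubbens and P. A. Lee, arXiv:cond-mat/9312089; Phys. Rev. B **50**, 438 (1994).

[4] B. L. Altshuler, L. B. Ioffe and A. J. Millis, arXiv:cond-mat/9506019.

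[5] M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, J. Stat. Phys. **192**, 69 (2025).

[6] A. Elezaby and A. Abanov, *Superconductivity near a quantum critical point: Bounds on the transition temperature in the γ-model*.

[7] D. Rens, arXiv:2611.20496; Kondratev, Zenodo record 22848039 (2026).

[8] A. J. Millis, S. Sachdev and C. M. Varma, Phys. Rev. B **37**, 4975 (1988); Ar. Abanov, A. V. Chubukov and M. R. Norman, arXiv:0807.4404.

[9] Ar. Abanov, A. V. Chubukov and A. M. Finkel'stein, Europhys. Lett. **54**, 488 (2001); X. Wang, Y. Schattner, E. Berg and R. M. Fernandes, arXiv:1609.09568.

[10] G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973).

[11] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Chaps. 5 and 9.

[13] Y. Wang, A. Abanov, B. L. Altshuler, E. A. Yuzbashyan and A. V. Chubukov, Phys. Rev. Lett. **117**, 157001 (2016).

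[14] T. Moriya, *Spin Fluctuations in Itinerant Electron Magnetism* (Springer, 1985); A. J. Millis, Phys. Rev. B **48**, 7183 (1993).
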